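\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}
\newtheorem{fact}[definition]{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{quest}{Question}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\E}{{\rm E}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eq}{\,\dot=\,}
\newcommand{\br}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Boyle's conjecture fails in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

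\begin{abstract}
A ring is left QI if all of its quasi-injective left modules are injective. Boyle's conjecture, from the 1970s, asserts that such a ring is left hereditary. The conjecture is refuted here. In every characteristic and for every $n\geq 1$ there is a simple noetherian domain of global dimension $n$ that is QI on both sides. In characteristic $p$ one may take the skew Laurent polynomial ring of any $\Z_p^n$-extension of a perfect field, and there is also an example of infinite global dimension. Over noetherian rings, quasi-injectivity is a condition on bounded pp formulas. The parallel condition on high formulas, Ulm length $0$, is shown to imply absolute purity exactly over the semihereditary rings.
\end{abstract}
\maketitle

By a dichotomy in Rothmaler's paper \cite[\S2]{Ro}, a unary pp formula is either \texttt{high}, that is, true of all elements of all injective modules, or \texttt{bounded}, that is, it implies $rx\eq 0$ for some scalar $r\neq 0$. Each half suggests a test for the injectivity of a module $M$.

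The first test is whether all high formulas hold throughout $M$. A module that passes it is said to have \texttt{Ulm length $0$}. This test is conclusive exactly over the left hereditary left noetherian rings, see Prop.\,\ref{high}, which also answers \cite[Question 8]{Ro}.

The second test is whether $M$ is a sum of pp subgroups of its injective hull. Unless $M$ is injective, only bounded formulas can occur in such a sum. Over a left noetherian ring the modules that pass this test are the quasi-injective ones, Prop.\,\ref{bounded}. A ring is \texttt{left QI} if all of its quasi-injective left modules are injective. Such rings are left noetherian, and they are left \texttt{V-rings}, which means that their simple left modules are injective, see \cite{By} and \cite{CF}. Whether the second test also forces the ring to be hereditary is an old problem.

\begin{quest}[Boyle]\label{Boyle}
Is every left QI ring left hereditary?
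\end{quest}

The first QI rings that are not semisimple are the principal ideal domains of Cozzens \cite{Co}, and further ones are due to Osofsky \cite{O1}. Boyle \cite{Bo} proved that every hereditary noetherian V-ring is QI. The affirmative answer to Question \ref{Boyle} became known as Boyle's conjecture, see \cite{CF}, \cite{Fa} and \cite{JST}. Faith \cite{Fa} confirmed it when $R/I$ has nonzero socle for every proper essential left ideal $I$. Other approaches are in \cite{Ko} and \cite{HR}. Noetherian V-domains of higher global dimension were found by Cozzens and Johnson \cite{CJ} and by Resco \cite{Re}, but to my knowledge no QI ring was known that is not hereditary.

The answer to Question \ref{Boyle} is no, and the simplest counterexamples are familiar rings.\\

\noindent\textbf{Theorem \ref{charp}.} \emph{Let $k$ be a perfect field of characteristic $p>0$ and $K/k$ a Galois extension with group $\Z_p^n$ and standard topological generators $\sigma_1,\dots,\sigma_n$. Then}
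$$K[t_1^{\pm1},\dots,t_n^{\pm1};\sigma_1,\dots,\sigma_n]$$
\emph{is a simple noetherian QI domain of global dimension $n$.}\\

Here and below, properties stated without a side hold on both sides. Such extensions $K/k$ exist for all $p$ and $n$, Rem.\,\ref{exist}. Not even finiteness of the global dimension can be saved.\\

\noindent\textbf{Theorem \ref{infinite}.} \emph{In every positive characteristic there is a simple noetherian QI domain of infinite global dimension.}\\

Nor does it help to restrict the conjecture to characteristic $0$.\\

\noindent\textbf{Theorem \ref{char0}.} \emph{For every $n\geq1$ there is a countable simple noetherian QI domain of characteristic $0$ and global dimension $n$.}\\

All of these rings are directed unions of Azumaya algebras. Over an Azumaya algebra, whether one finitely generated module is a subquotient of a power of another is decided by their annihilators in the center, and an essential extension does not change the radical of the annihilator. So the union is QI if it is noetherian and the difference between a central ideal and its radical disappears at some later stage. This is Thm.\,\ref{union} in \S\ref{layers}. In \S\ref{pos} the difference disappears because each center is the Frobenius image of the previous one. In \S\ref{zero} Frobenius is replaced by a cover ramified along a prescribed subvariety, and the work lies in realizing this cover inside a polynomial ring over a division algebra.

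For $n=1$ the rings of Thm.\,\ref{charp} are of the kind studied in \cite{Co} and \cite{O1}, and injective modules over twisted polynomial rings in several variables were investigated in \cite{O2}. Thm.\,\ref{infinite} adapts Nagata's noetherian ring of infinite dimension \cite{Na}. In \S\ref{zero} two further known devices are used: the linearization of forms by generalized Clifford algebras, cf.\ \cite{Ch}, and a chain condition on Hilbert functions that comes from Macaulay's theorem, cf.\ \cite{AP}.

\section{Preliminaries}\label{prelim}

{\bf Rings and modules.} Rings have a $1$, modules are left modules unless otherwise stated, and $\E(M)$ is the injective hull of $M$. We abbreviate `finitely generated' by f.g. Primary ideals are proper. The $p$-adic integers are denoted by $\Z_p$.

{\bf Formulas.} As in \cite{Ro}, $\mathfrak A\,|\,\mathfrak bx$ stands for the pp formula $\exists\br y\,(\mathfrak A\br y\eq\mathfrak bx)$, where $\mathfrak A$ is a matrix and $\mathfrak b$ a column over the ring. The modules of Ulm length $0$ form a definable subcategory that is closed under epimorphic images, \cite[\S6.2]{Ro}.

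{\bf Variants of injectivity.} A module $M$ is \texttt{quasi-injective} if every map from a submodule of $M$ to $M$ extends to $M$. It is \texttt{absolutely pure} if $\Ext^1(F,M)=0$ for all finitely presented $F$, or equivalently, if it is a pure submodule of an injective.

\begin{fact}\label{inj}
\begin{enumerate}[\rm (1)]
\item \cite{JW}. $M$ is quasi-injective if and only if it is invariant under all endomorphisms of $\E(M)$.
\item \cite{Me}. A ring is left semihereditary if and only if epimorphic images of absolutely pure modules are absolutely pure. It is left noetherian if and only if absolutely pure modules are injective.
\end{enumerate}
\end{fact}

{\bf Subquotients.} Write $N\preceq L$ if $N$ is isomorphic to a subquotient of $L^r$ for some finite $r$. This relation is transitive and compatible with finite direct sums. It is preserved by exact functors, in particular by $R\otimes_A-$ when $R$ is free as a right module over a subring $A$.

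{\bf Global dimension.} If $\sigma$ is an automorphism of a noetherian domain $A$, then $A[t^{\pm1};\sigma]$ and $A[t]$ are noetherian domains whose global dimension exceeds that of $A$ by at most $1$, \cite[Ch.\,1 and \S7.5]{MR}. Our lower bounds come from the following.

\begin{lem}\label{Koszul}
Suppose $R$ is free on both sides over a commutative subring $C$, and $x_1,\dots,x_n$ is a regular sequence generating a proper ideal $I$ of $C$. Then $R$ has left and right global dimension at least $n$.
\end{lem}
\begin{proof}
The Koszul complex, tensored with $R$, is a free resolution of $R/RI$. It gives $\Ext^n_R(R/RI,R)\cong R/IR\neq0$. The other side is symmetric.
\end{proof}

{\bf Commutative algebra.} Besides textbook material, two results are needed.

\begin{fact}\label{Nagata} \cite[Appendix, Example 1]{Na}.
Let $X_1,X_2,\dots$ be disjoint sets of variables with $|X_j|=j$, let $k$ be a field, and let $C$ be the localization of $k[X_1,X_2,\dots]$ at the complement of the union of the primes $(X_j)$. Then $C$ is noetherian, its maximal ideals are the $(X_j)C$, and each nonzero element lies in only finitely many of them.
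\end{fact}

\begin{fact}[Macaulay]\label{Macaulay} \cite[Thm.\,6.3.1]{HH}.
Suppose a monomial ideal of\/ $\Q[x_1,\dots,x_n]$ contains exactly $H(m)$ monomials of degree $m$, for each $m$. Then the $H(m)$ lexicographically largest monomials of degree $m$, taken for all $m$, span an ideal.
\end{fact}

\section{Two tests for injectivity}\label{tests}

We begin with the high formulas.

\begin{prop}\label{high} For a ring $R$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every pure injective module of Ulm length $0$ is injective.
\item Every module of Ulm length $0$ is absolutely pure.
\item $R$ is left semihereditary.
\end{enumerate}
All modules of Ulm length $0$ are injective if and only if $R$ is left hereditary and left noetherian.
\end{prop}
\begin{proof}
(i)$\iff$(ii), since definable subcategories are closed under pure injective hulls and absolutely pure pure injectives are injective. (ii)$\implies$(iii) follows from Fact \ref{inj}(2), because absolutely pure modules and their images have Ulm length $0$.

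(iii)$\implies$(ii). Let $M$ have Ulm length $0$, and let $P\subseteq R^m$ be generated by the rows $p_1,\dots,p_r$ of a matrix $\mathfrak A$. We have to extend every map $P\to M$ to $R^m$. As $P$ is projective, such a map is a finite sum of maps $p\mapsto\lambda(p)a$ with $\lambda\in\Hom(P,R)$ and $a\in M$. Let $\mathfrak b$ be the column of the $\lambda(p_i)$. Then $p\mapsto\lambda(p)a$ extends if and only if $a$ satisfies $\mathfrak A\,|\,\mathfrak bx$. In an injective module it always extends. So this formula is high, and it holds throughout $M$.

The last statement follows from the second half of Fact \ref{inj}(2).
\end{proof}

Now for the bounded formulas.

\begin{prop}\label{bounded} Let $R$ be left noetherian.
\begin{enumerate}[\rm (1)]
\item A module $M$ is quasi-injective if and only if it is a sum of pp subgroups of $\E(M)$.
\item Suppose $N\preceq L$ whenever $L$ is an essential submodule of a cyclic module $N$. Then $R$ is left QI.
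\end{enumerate}
\end{prop}
\begin{proof} Put $E=\E(M)$.

(1). Sums of pp subgroups are invariant under $\End(E)$, so one direction is Fact \ref{inj}(1). Conversely, let $M$ be quasi-injective and $a\in M$. Let $r_1,\dots,r_m$ generate $\ann_Ra$ and let $\phi$ be $\bigwedge_i r_ix\eq0$. Injectivity of $E$ gives $a\in\phi(E)=\End(E)\,a\subseteq M$.

(2). Let $M$ be quasi-injective and $a\in E$. Since $Ra\cap M$ is essential in $Ra$, there is an epimorphism from a submodule of some $M^r$ onto $Ra$. It extends to a map $E^r\to E$. Hence $a$ is a sum of images of elements of $M$ under endomorphisms of $E$, and so $a\in M$.
\end{proof}

\begin{rem}\label{simple}
A left QI domain $R$ is simple. For, given an ideal $I\neq0$, the elements of $\E(R/I)$ annihilated by $I$ form a quasi-injective module containing $R/I$. This module is injective, hence divisible, hence zero.
\end{rem}

\section{Unions of layers}\label{layers}

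We isolate the properties of Azumaya algebras that are used.

\begin{definition}
A \texttt{layer} is a ring $A$ together with a central noetherian subring $Z$ such that $A$ is free of finite rank over $Z$ and every two-sided ideal of $A$ is generated by its intersection with $Z$.
\end{definition}

By freeness, $\ann_Z(A/A\fa)=\fa$ for every ideal $\fa$ of $Z$.

\begin{lem}\label{layer} Let $L$ and $N$ be f.g.\ modules over a layer $(A,Z)$.
\begin{enumerate}[\rm (1)]
\item If $\ann_ZL\subseteq\ann_ZN$, then $N\preceq L$.
\item If $L$ is an essential submodule of $N$, then a power of $\ann_ZL$ annihilates $N$.
\end{enumerate}
\end{lem}
\begin{proof} Put $I=\ann_ZL$, so that $\ann_AL=AI$.

(1). If $x_1,\dots,x_r$ generate $L$ over $Z$, then $a\mapsto(ax_1,\dots,ax_r)$ embeds $A/AI$ in $L^r$. And $N$ is a f.g.\ module over $A/AI$.

(2). By the Artin--Rees lemma, $I^mN\cap L\subseteq IL=0$ for large $m$. Since $I^mN$ is an $A$-submodule, it is zero.
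\end{proof}

\begin{thm}\label{union}
Suppose a left noetherian ring $R$ is the directed union of subrings $A_i$, where $(A_i,Z_i)$ is a layer and $R$ is free as a right $A_i$-module. Suppose further that
\begin{equation}\tag{$*$}
R/R\fa\ \preceq\ R/R\fp
\end{equation}
whenever $\fa$ is a primary ideal of some $Z_i$ and $\fp$ is its radical. Then $R$ is left QI.
\end{thm}
\begin{proof}
We verify the hypothesis of Prop.\,\ref{bounded}(2). Let $L=J'/J$ be essential in $N=R/J\neq0$. Choose $i$ so that $A=A_i$ contains generators of both left ideals $J$ and $J'$, and write $Z=Z_i$. Put $N_0=A/(J\cap A)$ and $L_0=(J'\cap A)/(J\cap A)$. The functor $R\otimes_A-$ turns $L_0\subseteq N_0$ into $L\subseteq N$. As it is exact and faithful, $L_0$ is essential in $N_0$.

Let $I=\ann_ZL_0$. By Lemma \ref{layer}(2), $I^mN_0=0$ for some $m$. Write $I^m$ as a finite intersection of primary ideals $\fa_j$. Their radicals $\fp_j$ contain $I$. Lemma \ref{layer}(1) yields $N_0\preceq\bigoplus_jA/A\fa_j$ and $\bigoplus_jA/A\fp_j\preceq L_0$. Tensoring with $R$ and using $(*)$, we obtain
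$$N\ \preceq\ \bigoplus_jR/R\fa_j\ \preceq\ \bigoplus_jR/R\fp_j\ \preceq\ L.$$
\end{proof}

All arguments in the next two sections apply equally to right modules, so we give them on the left only.

\section{Positive characteristic}\label{pos}

\subsection{Skew Laurent rings} Let $X$ be a set, $k$ a perfect field of characteristic $p>0$, and $K/k$ a Galois extension with group $\Z_p^X$. Let $\sigma_x$ be the automorphism corresponding to the unit vector at $x\in X$.

\begin{rem}\label{exist}
Such extensions exist by the standard construction of \cite{Wa}. For all $x\in X$ and $m\geq1$, adjoin to $\mathbb F_p$ a set of variables indexed by $\Z/p^m\Z$, and let $\Z_p^X$ permute this set by translation through its $x$th coordinate. Let $K$ be the perfect closure of the resulting field. The action on $K$ is faithful and has open stabilizers, so $K$ is Galois with group $\Z_p^X$ over the fixed field $k$. This field is perfect, because $p$th roots in $K$ are unique.
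\end{rem}

Let $T=K[t_x^{\pm1};\sigma_x:x\in X]$. Thus the $t_x$ commute and $t_xa=\sigma_x(a)t_x$ for $a\in K$. This ring is a domain. Given a function $e:X\to\mathbb N$ of finite support, let $K_e$ be the fixed field of $\prod_xp^{e(x)}\Z_p$, and set
$$A_e=K_e[t_x^{\pm1};\sigma_x:x\in X],\qquad Z_e=k[t_x^{\pm p^{e(x)}}:x\in X].$$
As $e$ increases, the rings $A_e$ increase with union $T$, while the rings $Z_e$ decrease. Note that $A_0=Z_0$. Since $T=K\otimes_{K_e}A_e=A_e\otimes_{K_e}K$, the ring $T$ is free over $A_e$ on both sides. So is $A_f$ for $f\geq e$.

\begin{lem}\label{crossed}
$Z_e$ is central in $A_e$, the ring $A_e$ is free of finite rank over $Z_e$, and every ideal of $A_e$ is generated by its intersection with $Z_e$.
\end{lem}
\begin{proof}
Centrality is clear. We have $A_e=\bigoplus_\mu(K_e\otimes_kZ_e)\,t^\mu$, where $0\leq\mu(x)<p^{e(x)}$, which gives freeness. These monomials $t^\mu$ induce each element of $\Gal(K_e/k)$ exactly once. So the summands are the isotypic components of the semisimple $K_e$-bimodule $A_e$, and an ideal $I$ is the sum of its intersections with them. As the $t^\mu$ are units, $I$ is generated by $I\cap(K_e\otimes_kZ_e)$. This $K_e$-subspace is stable under conjugation by the $t^\mu$, that is, under $\Gal(K_e/k)$. By Galois descent it is spanned by elements of $Z_e$.
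\end{proof}

\begin{thm}\label{charp}
If $X$ has $n$ elements, then $T$ is a simple noetherian QI domain of global dimension $n$.
\end{thm}
\begin{proof}
$T$ is a noetherian domain of global dimension at most $n$ by \S\ref{prelim}. Lemma \ref{Koszul}, applied to the elements $t_x-1$ of $Z_0$, gives equality. Each $(A_e,Z_e)$ is a layer. By Thm.\,\ref{union} and Rem.\,\ref{simple}, it remains to check $(*)$.

Let $\fa\subseteq Z_e$ be primary with radical $\fp$. Choose $q=p^m$ with $\fp^q\subseteq\fa$ and put $f=e+m$. As $k$ is perfect, $Z_f=\{z^q:z\in Z_e\}$. If $z^q\in\fp$, then $z\in\fp$ and so $z^q\in\fa$. Hence
$$\fp\cap Z_f\subseteq\fa.$$
Since $A_f$ is free over $Z_e$, we have $A_f\fp\cap Z_e=\fp$. The annihilator of $A_f/A_f\fp$ in $Z_f$ is therefore $\fp\cap Z_f$, and this annihilates $A_f/A_f\fa$. Lemma \ref{layer}(1) gives $A_f/A_f\fa\preceq A_f/A_f\fp$. Now tensor with $T$.
\end{proof}

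\subsection{Infinite global dimension} Let $X$ be arbitrary again, and let $S\subseteq Z_0\setminus0$ be multiplicatively closed. The set $S_e=S\cap Z_e$ is central in $A_e$ and contains a power of every element of $S$. So the domains $B_e=S_e^{-1}A_e$ form a directed system. Denote their union by $T_S$, and put $C_e=S_e^{-1}Z_e$ and $C=C_0$.

Any finitely many elements of $T_S$ have a common denominator in $S$, on either side. Also $B_e=K_e\otimes_kC=C\otimes_kK_e$. Hence $T_S$, and $B_f$ for $f\geq e$, are free over $B_e$ on both sides.

\begin{lem}\label{local}
If $C$ and $T_S$ are noetherian, then $T_S$ is QI.
\end{lem}
\begin{proof}
$C$ is free over $C_e$, so $C_e$ is noetherian. The properties in Lemma \ref{crossed} pass to central localizations, so $(B_e,C_e)$ is a layer.

Let $\fa\subseteq C_e$ be primary with radical $\fp$, and choose $q=p^m$ with $\fp^q\subseteq\fa$. The prime $P=\fp\cap Z_e$ has finite height. For finite $W\subseteq X$, let $P_W$ consist of the elements of $P$ that involve only variables from $W$. The ideals $P_WZ_e$ are prime and have directed union $P$. So $P=P_WZ_e$ for some $W$.

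Put $f=e+m$ on $W$ and $f=e$ elsewhere. Write an element of $P\cap Z_f$ as a Laurent polynomial in the variables outside $W$. Its coefficients lie in $P_W\cap Z_f$, so they are $q$th powers of elements of $P_W$. Thus $\fp\cap C_f\subseteq\fa$, and $(*)$ follows as in the proof of Thm.\,\ref{charp}.
\end{proof}

\begin{thm}\label{infinite}
In every positive characteristic there is a simple noetherian QI domain of infinite global dimension.
\end{thm}
\begin{proof}
Let $X$ be the disjoint union of sets $X_j$ with $|X_j|=j\geq1$. Let $P_j\subseteq Z_0$ be generated by the $t_x-1$ with $x\in X_j$. Put $S(j)=Z_0\setminus P_j$, $S=\bigcap_jS(j)$ and $R=T_S$. Then $C$ is the ring of Fact \ref{Nagata} in the variables $t_x-1$. By Lemma \ref{Koszul}, $R$ has infinite global dimension. By Lemma \ref{local} and Rem.\,\ref{simple}, it suffices to prove that $R$ is noetherian.

First, each $R_j=T_{S(j)}$ is noetherian. Indeed, $S(j)$ contains all nonzero elements of $k[t_x^{\pm1}:x\notin X_j]$. Inverting these in $K[t_x^{\pm1};\sigma_x:x\notin X_j]$ yields a directed union of domains that are finite-dimensional over central subfields, hence a division ring $D_j\subseteq R_j$. It is normalized by the $t_x$ with $x\in X_j$. These finitely many $t_x^{\pm1}$ generate with $D_j$ a noetherian subring of $R_j$ containing $T$. Every one-sided ideal of $R_j$ is generated by its intersection with this subring.

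Now let $J\neq0$ be a left ideal of $R$. A nonzero element of $J$ is algebraic over some $C_e$ with which it commutes, so $J$ contains a nonzero $c\in C$. This $c$ is a unit of $R_j$ for all but finitely many $j$. Hence there is a f.g.\ left ideal $J_0\subseteq J$ with $R_jJ_0=R_jJ$ for all $j$. For $a\in J$, the ideal $\{z\in C:za\in J_0\}$ meets every $S(j)$, so it lies in no maximal ideal of $C$. Thus $J=J_0$.
\end{proof}

\section{Characteristic zero}\label{zero}

Fix $n\geq1$. A \texttt{polynomial layer} is a ring $A=D[t_1,\dots,t_n]$ in central variables, where $D$ is a countable division ring of finite dimension over its center $F$, and $F\supseteq\br\Q$. With $Z=F[t_1,\dots,t_n]$ it is a layer, because $A=D\otimes_FZ$ and $D$ is central simple over $F$. We build a chain of polynomial layers in which each set of variables depends linearly on the next, with noncommuting coefficients.

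\subsection{Sums of powers} Given a monomial order and a polynomial $\gamma\neq0$, let $\nu(\gamma)$ be the exponent vector of the \emph{least} monomial of $\gamma$. Call a polynomial \texttt{regular in $t$} if it has total degree $e\geq1$ and $t^e$ occurs in it. In the next lemma, (1) will provide ramification and (2) a division algebra.

\begin{lem}\label{powers}
Let $F$ be a field of characteristic $0$, let $h\in F[t_1,\dots,t_d,t]$ be regular in $t$, and let $\ell>\deg h$ be a prime number. Then there are a finite tuple $\br x$ of new variables with a monomial order, nonzero $\gamma_0,\dots,\gamma_r\in F[\br x]$, and polynomials $\lambda_0,\dots,\lambda_r$ of degree $1$ in $t_1,\dots,t_d,t$ over $F[\br x]$, each involving $t$, such that
\begin{enumerate}[\rm (1)]
\item $h$ divides $\frac{\partial}{\partial t}\sum_j\gamma_j\lambda_j^\ell$,
\item $\nu(\gamma_0),\dots,\nu(\gamma_r)$ are linearly independent modulo $\ell$.
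\end{enumerate}
\end{lem}
\begin{proof}
Write $\br t=(t_1,\dots,t_d,t)$. Order the exponents $\mu\in\mathbb N^{d+1}$ by degree and then lexicographically, with $t$ the largest variable. Let $\Phi(G)$ be the class of $\partial G/\partial t$ modulo $h$. Let $\mu_1<\dots<\mu_r$ be those $\mu$ of degree at most $\ell$ for which $\Phi(\br t^{\,\mu})$ is not in the $F$-span of the $\Phi(\br t^{\,\mu'})$ with $\mu'<\mu$.

No $\mu_i$ is $0$ modulo $\ell$. For this, the only monomials to be excluded are $1,t_1^\ell,\dots,t_d^\ell$ and $t^\ell$. All but the last are annihilated by $\Phi$. The last is the largest monomial of the termwise antiderivative of $t^{\ell-1-\deg h}h$, which is annihilated by $\Phi$ as well.

Let $\br a$ be a tuple of $d+1$ variables. Then $(1+\br a\cdot\br t)^\ell$ is a combination, with positive integer coefficients, of all $\br a^\mu\br t^{\,\mu}$ with $\mu$ of degree at most $\ell$. Each $\Phi(\br t^{\,\mu})$ is a unique combination of the $\Phi(\br t^{\,\mu_i})$ with $\mu_i\leq\mu$. Therefore
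$$\Phi\big((1+\br a\cdot\br t)^\ell\big)=\sum_{i=1}^rf_i(\br a)\,\Phi(\br t^{\,\mu_i}),\qquad\text{where }\nu(f_i)=\mu_i.$$
Let $\br x$ consist of $r+1$ such tuples $\br a_0,\dots,\br a_r$ and one more variable $y$. Put
$$\lambda_j=1+\br a_j\cdot\br t,\qquad\gamma_j=(-1)^j\,y\,\det\big(f_i(\br a_l)\big)_{1\leq i\leq r,\ l\neq j}.$$
Expanding a determinant with a repeated row gives $\sum_j\gamma_jf_i(\br a_j)=0$ for all $i$. This is (1).

Compare monomials in $\br x$ by their $\br a_0$-parts first, then by their $\br a_1$-parts, and so on, and by $y$ last. In the determinant, the diagonal product alone contains the least monomial. So the least monomial of $\gamma_j$ is
$$y\prod_{l<j}\br a_l^{\,\mu_{l+1}}\prod_{l>j}\br a_l^{\,\mu_l}.$$
For $j\geq 1$, the vector $\nu(\gamma_j)-\nu(\gamma_{j-1})$ has $\mu_j$ in block $j-1$, has $-\mu_j$ in block $j$, and is zero elsewhere. As $\mu_j\not\equiv0$, these differences are independent modulo $\ell$. They have no $y$-component, while $\nu(\gamma_0)$ has $y$-component $1$. This proves (2).
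\end{proof}

\subsection{One step}

\begin{prop}\label{step}
Let $A=D[t_1,\dots,t_n]$ be a polynomial layer with center $Z$, and let $\fa_0\subseteq Z$ be primary with radical $\fp_0$. There are a polynomial layer $A'=D'[s_1,\dots,s_n]\supseteq A$, with $D'\supseteq D$ and center $Z'$, and a commutative subring $Y\subseteq A'$ containing $Z$ and $Z'$, such that the following hold.
\begin{enumerate}[\rm (1)]
\item For every $m$, the monomials of degree at most $m$ in the $t_i$ form a left and a right $D'$-basis of the polynomials of degree at most $m$ in the $s_i$.
\item If $\fa\subseteq Z$ is primary with radical $\fp$, then $\fp Y$ is prime and $\fa Y$ is $\fp Y$-primary.
\item $\fp_0Y\cap Z'=\fa_0Y\cap Z'$.
\end{enumerate}
\end{prop}
\begin{proof}
If $\fp_0=0$, take $A'=A$ and $Y=Z$. So let $d=\dim Z/\fp_0<n$.

\emph{Coordinates.} An $F$-linear change of the $t_i$ does not affect (1). Homogenize $\fp_0$ with a new variable $t_0$. The quotient by this homogeneous prime is a graded domain of dimension $d+1$ in which $t_0\neq0$. As $F$ is infinite, after such a change $t_0,\dots,t_d$ is a system of parameters for it. Each remaining $t_i$ then satisfies a homogeneous monic equation over $F[t_0,\dots,t_d]$. So for $i>d$, the ideal $\fp_0$ contains a polynomial $g_i\in F[t_1,\dots,t_d,t_i]$ that is regular in $t_i$.

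Choose $g_i$ of least degree, and write $\partial_i=\partial/\partial t_i$. Then $\partial_ig_i\notin\fp_0$, since it is a nonzero constant or regular in $t_i$ of smaller degree. Also $\partial_ig_j=0$ for distinct $i,j>d$. Hence the $g_i$ are independent modulo the square of the maximal ideal of $Z_{\fp_0}$. This local ring is regular of dimension $n-d$, so they generate its maximal ideal.

Choose $m\geq1$ with $\fp_0^m\subseteq\fa_0$ and a prime number $\ell>\max_i\deg g_i^m$. Apply Lemma \ref{powers} to each $g_i^m$, using disjoint sets of new variables. To the $i$th list of pairs $(\gamma,\lambda)$ add the pair $(w_i,1)$, where $w_i$ is another new variable. If the list now has odd length, add a pair $(w_i',0)$ with yet another one. Denote the resulting pairs by $(\gamma_{ij},\lambda_{ij})$, $j\geq1$, and let $F'$ be the field of rational functions over $F$ in all new variables. The polynomials
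$$G_i=\sum_j\gamma_{ij}\lambda_{ij}^\ell\ \in\ F'[t_1,\dots,t_d,t_i]\qquad(i>d)$$
satisfy $g_i^m\mid\partial_iG_i$. Combine the monomial orders lexicographically. Then all the $\nu(\gamma_{ij})$ together are independent modulo $\ell$.

\emph{The division ring.} Let $\omega\in F$ be a primitive $\ell$th root of unity. Let $\Delta_i$ be the $F'$-algebra with generators $u_{ij}$ and relations
$$u_{ij}^\ell=\gamma_{ij},\qquad u_{il}u_{ij}=\omega u_{ij}u_{il}\quad(j<l).$$
The ordered monomials $u^\alpha$ with $0\leq\alpha_j<\ell$ form a basis. They are eigenvectors for conjugation by the generators, so the center is spanned by monomials. If $u^\alpha$ is central, then $\sum_{l<j}\alpha_l\equiv\sum_{l>j}\alpha_l$ modulo $\ell$ for all $j$. Subtracting consecutive congruences gives $\alpha_{j+1}\equiv-\alpha_j$. The number of generators being even, the congruence for $j=1$ then gives $\alpha=0$. So $\Delta_i$ has center $F'$, and so does
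$$D'=D\otimes_F(\Delta_{d+1}\otimes_{F'}\dots\otimes_{F'}\Delta_n).$$

Every element of $D'$ is uniquely a sum of terms $au^\alpha$, with $a\in D\otimes_FF'$ and $u^\alpha$ a basis monomial in all the $u_{ij}$. The function $\nu$ extends to a valuation of $D\otimes_FF'$, which is a central localization of a polynomial ring over $D$. Give a nonzero term $au^\alpha$ the weight $\ell\,\nu(a)+\sum\alpha_{ij}\nu(\gamma_{ij})$. Weights add when terms are multiplied. Terms with different $\alpha$ have different weights, by independence modulo $\ell$. So in a product of two nonzero elements, the product of their terms of least weight cannot cancel. Thus $D'$ is a domain of finite dimension over $F'$, hence a division ring.

\emph{The embedding.} Let $T_1,\dots,T_n$ be central variables. For $i>d$ write
$$U_i=\sum_ju_{ij}\,\lambda_{ij}(T_1,\dots,T_d,T_i)=c_iT_i+b_i(T_1,\dots,T_d).$$
Here $0\neq c_i\in\Delta_i$, and $b_i$ has degree at most $1$ and coefficients in $\Delta_i$. Since $vu=\omega uv$ implies $(u+v)^\ell=u^\ell+v^\ell$, we have $U_i^\ell=G_i(T_1,\dots,T_d,T_i)$. In $A'=D'[s_1,\dots,s_n]$ put
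$$t_i=s_i\quad(i\leq d),\qquad t_i=c_i^{-1}\big(s_i-b_i(s_1,\dots,s_d)\big)\quad(i>d).$$
These elements commute with each other and with $D$. In the degree-lexicographic order with $s_1<\dots<s_n$, the largest monomial of $t^\mu$ is $s^\mu$. This embeds $A$ in $A'$ and proves (1).

For $i>d$, substitute $s_1,\dots,s_d$ for $T_1,\dots,T_d$ in $U_i$. In $A'[T_i]$ we then have $U_i-s_i=c_i(T_i-t_i)$, and this is a right factor of $U_i^\ell-s_i^\ell$. Left multiples of $T_i-t_i$ vanish when $t_i$ is substituted for $T_i$ to the right of the coefficients. Hence
\begin{equation}\label{cover}
s_i^\ell=G_i(t_1,\dots,t_d,t_i)\qquad(i>d).
\end{equation}

\emph{The cover.} Let $Y$ be generated over $F'$ by all $s_i$ and $t_i$. By (\ref{cover}) it is an epimorphic image of
$$\widetilde Y=F'[T_1,\dots,T_n,S_{d+1},\dots,S_n]\big/\big(S_i^\ell-G_i(T_1,\dots,T_d,T_i):i>d\big).$$
This ring is finite and free over $F'[T_1,\dots,T_n]$, hence faithfully flat over $Z\cong F[T_1,\dots,T_n]$. The polynomial $G_i-w_i$ involves none of the $w_j$, so the relations may be used to eliminate these variables. Thus $\widetilde Y$ is a localization of a polynomial ring over $Z$, with the $S_i$ among its variables. In particular it is an affine domain of dimension $n$ over $F'$. So is $Y$, since it is finite over $Z'$. Therefore $Y=\widetilde Y$.

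Prime and primary ideals remain so in polynomial rings and, if they stay proper, in localizations. They do stay proper, by faithful flatness. This proves (2), and also that $s_i\notin\fp_0Y$ for $i>d$.

\emph{Ramification.} Let $\mathcal O$ be the localization of $Y$ at $\fp_0Y$. Its maximal ideal $\fm$ is generated by the $g_i$. For $i>d$ the element $s_i$ is a unit of $\mathcal O$. So the $F'$-linear derivation $\partial_i$ of $F'[t_1,\dots,t_n]$ extends to $\mathcal O$, with
$$\partial_is_i=\frac{\partial_iG_i}{\ell s_i^{\ell-1}}\in\fm^m,\qquad\partial_is_j=0\quad(j\neq i).$$
Consider the derivation $\theta=\sum_{i>d}g_i(\partial_ig_i)^{-1}\partial_i$. We have just seen that $\theta(Z')\subseteq\fm^{m+1}$. On the other hand, $\theta(\mathcal O)\subseteq\fm$ and $\theta g_i=g_i$, so $\theta$ acts on $\fm^l/\fm^{l+1}$ as multiplication by $l$. Consequently, if $z\in Z'\cap\fm^l$ and $1\leq l\leq m$, then $z\in\fm^{l+1}$. It follows that $\fp_0Y\cap Z'\subseteq\fm^m\subseteq\fa_0\mathcal O$. As $\fa_0Y$ is primary, $\fa_0\mathcal O\cap Y=\fa_0Y$. This proves (3).
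\end{proof}

In the situation of the proposition, call $\fa^+=\fa Y\cap Z'$ the \texttt{successor} of a primary ideal $\fa$ of $Z$. By (2), if $\fa$ has radical $\fp$, then $\fa^+$ is primary with radical $\fp^+$. By (3), $\fa_0^+=\fp_0^+$.

\begin{lem}\label{successor}
If $\fa\subseteq Z$ is primary with radical $\fp$, then $A'/A'\fa\preceq A'/A'\fa^+$ and $A'/A'\fp^+\preceq A'/A'\fp$.
\end{lem}
\begin{proof}
The first holds because $\fa^+\subseteq A'\fa$. For the second, note that $A'$ is a faithful f.g.\ right $Y$-module. So the annihilator of $A'/A'\fp$ in $Y$ contains the prime $\fp Y$ and has it as its radical, hence equals it. The annihilator in $Z'$ is therefore $\fp^+$, and Lemma \ref{layer}(1) applies.
\end{proof}

\subsection{The union}

\begin{thm}\label{char0}
For every $n\geq1$ there is a countable simple noetherian QI domain of characteristic $0$ and global dimension $n$.
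\end{thm}
\begin{proof}
Start from $A_0=\br\Q[t_1,\dots,t_n]$ and use Prop.\,\ref{step} to build polynomial layers $A_0\subseteq A_1\subseteq\dots$, with coefficient rings $D_i$ and centers $Z_i$. Each $Z_i$ has only countably many ideals. By a diagonal enumeration we may therefore arrange that for every primary ideal of every $Z_i$, it or one of its iterated successors serves as $\fa_0$ at some step. Let $R=\bigcup A_i$ and $D=\bigcup D_i$. Then $R$ is a countable domain.

By Prop.\,\ref{step}(1), the degree filtrations of the $A_i$ fit together to a filtration of $R$, and
$$R_{\leq m}=D\otimes_{D_i}(A_i)_{\leq m}=(A_i)_{\leq m}\otimes_{D_i}D$$
for all $i$ and $m$. In particular, $R$ is free over each $A_i$ on both sides.

\emph{$R$ is noetherian.} For a f.g.\ left ideal $J$, put
$$H_J(m)=\dim_D\,(J\cap R_{\leq m})/(J\cap R_{\leq m-1}).$$
For some $i$ and some left ideal $J_i$ of $A_i$, we have $J=RJ_i=D\otimes_{D_i}J_i$. So $H_J$ is also the corresponding function of $J_i$ over $D_i$. It thus counts, degree by degree, the largest monomials of the nonzero elements of $J_i$ in a degree-lexicographic order. These monomials form a monomial ideal. Let $J^*\subseteq\Q[x_1,\dots,x_n]$ be the ideal that Fact \ref{Macaulay} attaches to $H_J$. If $J\subsetneq J'$, then $H_J\leq H_{J'}$ and $H_J\neq H_{J'}$, whence $J^*\subsetneq J'^*$. So the f.g.\ left ideals satisfy the ascending chain condition, and $R$ is left noetherian.

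\emph{$R$ has global dimension $n$.} Every cyclic $R$-module is induced from some $A_i$, which has global dimension $n$. So it has projective dimension at most $n$. The lower bound is Lemma \ref{Koszul} with $C=A_0$.

\emph{$R$ is QI.} Let $\fa\subseteq Z_i$ be primary with radical $\fp$. By construction, the iterated successors of $\fa$ and of $\fp$ in some $Z_j$ are one and the same ideal $\mathfrak q$. Apply Lemma \ref{successor} at each step from $i$ to $j$ and tensor with $R$. This gives
$$R/R\fa\ \preceq\ R/R\mathfrak q\ \preceq\ R/R\fp,$$
which is $(*)$. Thm.\,\ref{union} and Rem.\,\ref{simple} complete the proof.
\end{proof}

\section{Conclusion or: What is left of the conjecture?}

Together with Prop.\,\ref{high}, the theorems show that the second test can be conclusive where the first is not, even over simple two-sided Ore domains.

\begin{cor}
In every characteristic there is a simple noetherian domain over which all quasi-injective modules are injective, while some pure injective module of Ulm length $0$ is not.\qed
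\end{cor}

Our proof of the QI property rests on the fact that any finitely many ring elements lie in a subring that is finite over its center. A finitely generated algebra with this feature is itself finite over its center, and so is artinian if it is simple. The method therefore says nothing about the following.

\begin{quest}
Is every left QI ring that is finitely generated as an algebra over a field left hereditary?
\end{quest}

\end{document}
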